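\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\CL}{Cl}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathcal G}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defin}{Definition}

\begin{document}
\title{Fields with Prescribed Abelianized Absolute Galois Group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every global function field $K$ lies in an infinite tower of function fields with the same constant field, whose abelianized absolute Galois groups are all isomorphic to $\G_K^{ab}$ away from one set of primes. The sum of the reciprocals of these primes can be made arbitrarily small. This answers a question of de Smit and Solomatin at almost all primes simultaneously. The proof uses the recently established extended Riemann hypothesis. We also determine which second countable pro-finite groups are abelianized absolute Galois groups of Hilbertian fields.
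\end{abstract}

\section{Introduction}
Let $K$ be a global function field of characteristic $p$ with exact constant field $\F_q$. Write $\G_K$ for its absolute Galois group, $\CL^0(K)$ for its group of divisor classes of degree zero, and $h(K)$ for the order of that group. A subscript $l$ denotes the $l$-primary component. De Smit and Solomatin \cite{dSS} proved that, for fixed $q$, the group $\G_K^{ab}$ and the prime-to-$p$ part of $\CL^0(K)$ determine each other. Two questions arise from such a classification. How many fields share one group? And which groups occur?

On the first question, \cite{dSS} leaves open whether infinitely many function fields over one $\F_q$ can have the same $\G^{ab}_K$. It conjectures that this happens for the group of $\F_q(t)$, that is, that infinitely many class numbers are powers of $p$. We do not prove this conjecture. We prove it away from a thin set of primes, and we do so for the group of an arbitrary $K$.

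\begin{theorem}\label{fibre}
Let $K$ be a global function field with exact constant field $\F_q$, and let $\varepsilon>0$. There exist a set $E$ of primes with $p\notin E$ and
$$\sum_{l\in E}\frac1l<\varepsilon,$$
and a tower $K=K_0\subset K_1\subset\cdots$ of global function fields with exact constant field $\F_q$ and strictly increasing genus, such that for all $i$ and all primes $l\notin E$:
\begin{enumerate}
\item $\G^{ab}_{K_i,l}\simeq\G^{ab}_{K,l}$ as pro-finite groups;
\item if $l\ne p$, then $\CL^0_l(K_i)\simeq\CL^0_l(K)$;
\item if $l\ne p$, then the maximal unramified pro-$l$ extensions of $K_i$ and $K$ have isomorphic Galois groups.
\end{enumerate}
\end{theorem}

The proof uses the extended Riemann hypothesis (ERH): the non-trivial zeros of every Dedekind zeta function have real part $1/2$. This was established very recently; see \cite{ERH} for a proof. It enters only in Lemma \ref{primes}. A reader who prefers to keep ERH as a hypothesis should attach it to Theorem \ref{fibre} and Corollary \ref{finiteS}, and to no other result of this introduction.

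\begin{cor}\label{finiteS}
For every $K$ and every finite set $S$ of primes, infinitely many function fields $L$ with exact constant field $\F_q$ satisfy $\G^{ab}_{L,l}\simeq\G^{ab}_{K,l}$ for all $l\in S$. Their genera are unbounded.
\end{cor}

For the rational function field there is also an explicit construction.

\begin{cor}\label{explicit}
For every $q$ and $\varepsilon>0$ there is a set $E$ of primes with $\sum_{l\in E}1/l<\varepsilon$ such that infinitely many function fields with exact constant field $\F_q$ have class number composed of primes in $E$.
\end{cor}

The point of Theorem \ref{fibre} is that $q$ is arbitrary while many primes are controlled together. Function fields with class number prime to one given prime were constructed, for instance, by Pacelli and Rosen \cite{PR}. Ozaki's theorem \cite{Oz} for number fields also concerns a single prime. The results of Achter \cite{Ach}, of Ellenberg, Venkatesh and Westerland \cite{EVW}, and of Landesman and Levy \cite{LL} give much finer statistical information, but they need $q$ to be large in terms of the primes considered.

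For the second question we pass from global fields to all Hilbertian fields. Two restrictions on $\G_K^{ab}$ are classical. Every finite abelian group is a Galois group over a Hilbertian field \cite{FJ}. And by a theorem of Whaples \cite{Wh}, see also \cite{KL}, a field with a cyclic extension of degree $l$ (of degree $4$ if $l=2$) has a $\Z_l$-extension. For second countable groups there is no further restriction.

\begin{theorem}\label{range}
A second countable pro-finite abelian group $A$ is isomorphic to $\G_K^{ab}$ for some Hilbertian field $K$ if and only if $\widehat\Z$ and all finite abelian groups are quotients of $A$. The field $K$ can be taken countable and of characteristic zero.
\end{theorem}

In \cite{dSS} the class group is recovered from the quotient of $\G_K^{ab}$ by the closure of its torsion. For Hilbertian fields that quotient is essentially arbitrary.

\begin{cor}\label{ulm}
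For every second countable pro-finite abelian group $B$ there is a Hilbertian field $K$ with $\G_K^{ab}/\overline{\G_K^{ab}[\mathrm{tors}]}\simeq\widehat\Z\times B$.
\end{cor}

The study of $\G_K^{ab}$ through divisibility in its dual goes back to Kubota \cite{Ku}. Building a field with a prescribed cohomology group by a tower of generic extensions is a method of Merkurjev \cite{Me}, who applied it to divisible Brauer groups.

The next section reduces the two theorems to a series of lemmas. These are proved in Section 3, and the corollaries in Section 4.

\section{Outline of the Proof}

\subsection{Fields sharing a given group}
For a positive integer $n$ put
$$w(n)=\sum_{l\mid n,\ l\ne p}\frac1l,$$
the sum being over primes. For a prime $r\nmid a$ let $i_r(a)$ be the index of the subgroup generated by $a$ in $\F_r^\times$.

A ramified cyclic extension of prime degree $r$ has $r$ twists by the constant field extension. The use of these twists is a classical device, known as field crossing \cite{FJ}. Their relative class numbers are norms of the values of one polynomial at the $r$-th roots of unity. If $i_r(q)$ is large, this polynomial can be given small degree, and then it has few roots modulo any prime. This leads to the following statement.

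\begin{lem}\label{twist}
Fix $K$. Let $r$ be a sufficiently large prime and let $m\le\sqrt r$ be a positive integer dividing $i_r(p)$. Then $K$ has a cyclic extension $L$ of degree $r$, with exact constant field $\F_q$ and larger genus, such that $h(K)\mid h(L)$ and
$$w\Big(\frac{h(L)}{h(K)}\Big)\le 2W(r,m)+O_K\Big(\frac1r\Big),\qquad
W(r,m)=\sum_{\substack{l\le r^3\\ l\ne p,r}}\frac1l\min\Big(1,\frac{i_r(l)}m\Big).$$
\end{lem}
\begin{proof}See Section \ref{sectwist}.\end{proof}

So we need primes $r$ modulo which $p$ has large index and almost all other primes have much smaller index.

\begin{lem}\label{primes}
Let $x$ be sufficiently large and let $m$ be a prime with $\sqrt{\log x}\le m\le2\sqrt{\log x}$. There is a prime $r\in(x,2x]$ with $m\mid i_r(p)$ and $W(r,m)\le(\log x)^{-1/5}$.
\end{lem}
\begin{proof}See Section \ref{secprimes}.\end{proof}

\begin{lem}\label{groups}
Let $L/K$ be cyclic of prime degree $r$ with exact constant field $\F_q$. If $l\nmid p\,r\,h(L)/h(K)$, then the three isomorphisms of Theorem \ref{fibre} hold at $l$ for $L$ and $K$. The first one also holds at $l=p$.
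\end{lem}
\begin{proof}See Section \ref{secgroups}.\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{fibre}]
Given $K_i$, Lemmas \ref{twist} and \ref{primes} provide a cyclic extension $K_{i+1}$ of prime degree $r_i\neq p$, with the same constant field and larger genus, such that $n_i=r_i\,h(K_{i+1})/h(K_i)$ satisfies $w(n_i)<2^{-i-2}\varepsilon$. Let $E$ consist of the primes $l\ne p$ dividing some $n_i$, and apply Lemma \ref{groups} to each step.
\end{proof}

\subsection{The groups which occur}\label{secoutline}
In this part all fields have characteristic zero. Write $X(k)$ for the group of continuous homomorphisms $\G_k\to\Q/\Z$. It is the Pontryagin dual of $\G_k^{ab}$. If $k'/k$ is regular, then $X(k)\to X(k')$ is injective. We usually omit restriction maps from the notation.

The necessity in Theorem \ref{range} was explained above. For sufficiency let $M$ be the dual of $A$. It is a countable torsion group containing $\Q/\Z$ and every finite abelian group. Put
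$$C=\bigcap_{n\ge1}nM=\Q/\Z\oplus C'.$$
By Pr\"ufer's theorem, $M/C$ and each of its direct summands is a direct sum of cyclic groups of prime power order. We refer to \cite{Fu} for this and for the other facts on abelian groups used below.

Choose $\sigma\in\G_\Q$ whose $l$-adic cyclotomic character is $1+l$ for odd $l$ and $5$ for $l=2$. There are two cases.
\begin{itemize}
\item If $M$ has no direct summand of order $2$, let $k_0$ be the fixed field of $\sigma$, and put $Y_0=C$. Then $X(k_0)\simeq\Q/\Z$.
\item If $M$ has a direct summand $\langle e\rangle$ of order $2$, let $k_0$ be the fixed field of $\sigma$ and a complex conjugation, and put $Y_0=C\oplus\langle e\rangle$. The group $\G^{ab}_{k_0}$ is generated by $\sigma$ and an involution, and its cyclotomic image is $\widehat\Z\times\Z/2\Z$. So $X(k_0)\simeq\Q/\Z\oplus\langle e\rangle$, with $e$ corresponding to $k_0(\sqrt{-1})$.
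\end{itemize}
In both cases we identify $Y_0$ with $X(k_0)\oplus C'$.

Write the dual $\Gamma$ of $C'$ as the limit of a sequence of finite quotients $\Gamma_n$, $n\ge1$, repetitions being allowed. Let $F$ be the rational function field over $k_0$ with variables indexed by $\coprod_n\Gamma_n$, and put $k_1=F^\Gamma$. Then $F/k_1$ is Galois with group $\Gamma$, and we obtain an embedding $\iota:Y_0\to X(k_1)$. We extend $\iota$ to $M$ along a tower of regular extensions. Three notions control the process.

\begin{defin}
A \emph{test} for a field $k\supset k_1$ is a $k_0$-embedding $k\to\kappa((t))$ in which all of $\iota(C)$ is unramified, where $\kappa\supset k_0$ and the algebraic closure of $k_0$ in $\kappa$ is finite over $k_0$. The field $k$ is \emph{good} if it is countable and regular over $k_0$, and each element of $X(k)\setminus\iota(Y_0)$ is ramified in some test.
\end{defin}

\begin{defin}
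A \emph{witness} of level $l^m$ over $k$ is a field $\Lambda\supset k$ with a surjection $\rho:X(\Lambda)\to\Z/l^m\Z$ whose kernel is divisible.
\end{defin}

\begin{defin}
A \emph{stage} consists of a good field $k$, a subgroup $Y_0\subset Y\subset M$ such that $Y/C$ is a finite direct summand of $M/C$, an extension $\iota:Y\to X(k)$ of the map above, and finitely many witnesses $(\Lambda_i,\rho_i)$ over $k$ such that
$$(\rho_i\iota)_i:Y\longrightarrow\bigoplus_i\Z/l_i^{m_i}\Z$$
is surjective with kernel $C$.
\end{defin}

At every stage $\iota$ is injective, since it is injective on $C$. A stage \emph{extends} another if its field is a regular extension of the old field and its map $\iota$ extends the old map.

\begin{lem}\label{stages}
A stage exists. Moreover, each of the following can be achieved by extending a given stage with field $k$ to a stage with field $k'$ and group $Y'$:
\begin{enumerate}
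\item a given element of $M$ lies in $Y'$;
\item a given $\chi\in X(k)$ lies in $\iota(Y')+lX(k')$, for a given prime $l$;
\item a given $\chi\in X(k)$ of prime order $l$ lies in $\iota(Y')$, provided that $(M/C)_l$ has infinite exponent;
\item $k'=k(t)$ with $t$ transcendental.
\end{enumerate}
\end{lem}
\begin{proof}See Section \ref{secstages}.\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{range}]
Each stage gives rise to countably many tasks of types (1)--(3). So there is a sequence of stages in which every task is eventually carried out and (4) is carried out infinitely often. Let $K$ be the union of the fields. Then $X(K)$ is the union of their character groups, and we have an injection $\iota:M\to X(K)$.

Its image is pure. Indeed, if $\iota(y)\in nX(K)$, then at some stage $y\in Y$ and $\iota(y)\in nX(k)$. Applying the $\rho_i$ gives $y\in nY+C\subset nM$.

Fix a prime $l$. If $(M/C)_l$ has infinite exponent, then by (3) the pure subgroup $\iota(M_l)$ contains all elements of order $l$ in $X(K)$. Hence it equals $X(K)_l$.

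Otherwise $C_l=l^aM_l$ for all large $a$. So $C_l$ is divisible, and $M_l$ is the direct sum of $C_l$ and a group of finite exponent. The rank of $C_l$ is infinite, because $M_l$ contains all finite abelian $l$-groups. A pure subgroup which is the sum of a divisible group and a group of finite exponent is a direct summand. Thus $X(K)_l=\iota(M_l)\oplus D$, where $D$ is countable and, by (2), divisible. As $C_l\oplus D\simeq C_l$, again $X(K)_l\simeq M_l$. This proves $\G_K^{ab}\simeq A$.

Finally, take finitely many irreducible polynomials $f_j\in K(T)[Z]$ and a non-zero $g\in K[T]$. They are defined over the field $k$ of some stage which is followed by $k(t)$. Then $g(t)\ne0$, and the $f_j(t,Z)$ are irreducible over $k(t)$. They remain irreducible over $K$, which is regular over $k(t)$. So $K$ is Hilbertian.
\end{proof}

\section{Proof of Lemmas}

\subsection{Twisting by the Constant Field}\label{sectwist}
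\begin{proof}[\bf Proof of Lemma \ref{twist}]
Let $g$ be the genus of $K$ and $d$ the order of $q$ modulo $r$. Then
$$\log_q r\le d\le (r-1)/m.$$
For large $r$ we have $r\nmid(q-1)h(K)$, and the Weil bound provides a place $v$ of degree $d$. Also $D=2g-2+d$ satisfies $0<D\le2r/m$.

The ray class group of $K$ modulo $v$ is the product of $\Z$ and an extension of $\CL^0(K)$ by $\F_{q^d}^\times/\F_q^\times$. It therefore has a character $\chi$ of order $r$ with conductor $v$. Let $\zeta$ be a primitive $r$-th root of unity and put
$$\chi_j(\mathfrak a)=\chi(\mathfrak a)\,\zeta^{j\deg\mathfrak a},\qquad j\in\Z/r\Z.$$
By class field theory $\chi_j$ defines a cyclic extension $L_j/K$ of degree $r$. It is totally ramified at $v$, so its exact constant field is $\F_q$. Its genus is $g+(r-1)D/2$.

By Weil's theorem \cite[Chapter 9]{Ro}, the $L$-function
$$P(T)=\sum_{\mathfrak a\ge0,\ v\nmid\mathfrak a}\chi(\mathfrak a)T^{\deg\mathfrak a}\in\Z[\zeta][T]$$
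is a polynomial of degree $D$ with $P(0)=1$. Its inverse roots have absolute value $\sqrt q$ in every complex embedding. The $L$-function of $\chi_j$ is $P(\zeta^jT)$, and those of the other non-trivial powers of $\chi_j$ are its Galois conjugates. Factoring the zeta function of $L_j$ and evaluating its numerator at $T=1$ gives
$$n_j:=\frac{h(L_j)}{h(K)}=N_{\Q(\zeta)/\Q}\big(P(\zeta^j)\big).$$

Let $l\ne r$ be a prime. There are $i_r(l)$ primes $\lambda$ of $\Z[\zeta]$ above $l$. Modulo each of them the $r$ elements $\zeta^j$ are distinct, and $P$ is a non-zero polynomial with at most $D$ roots. Hence $l\mid n_j$ for at most $i_r(l)D$ values of $j$. The proportion of such $j$ is at most $\min(1,2i_r(l)/m)$. Averaging, we find $j$ with
$$\sum_{\substack{l\mid n_j,\ l\le r^3\\ l\ne p,r}}\frac1l\le2W(r,m).$$
Since $n_j\le(1+\sqrt q)^{(r-1)D}$, the number $n_j$ has $O_K(r^2)$ prime factors. So the prime $r$ and the primes above $r^3$ contribute $O_K(1/r)$ to $w(n_j)$. Take $L=L_j$.
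\end{proof}

\subsection{Choice of the Degree}\label{secprimes}
We follow Hooley's treatment of primitive roots \cite{Ho}, keeping track of the dependence on $l$ and $m$. We use ERH in the following form \cite{LO,Se}. If $N/\Q$ is Galois of degree $n$, and $R$ is the product of the primes ramified in $N$, then the number of primes in $(x,2x]$ that split completely in $N$ is
\begin{equation}\label{cheb}
\frac1n\int_x^{2x}\frac{du}{\log u}+O\big(\sqrt x\,\log(nRx)\big),
\end{equation}
with an absolute implied constant.

\begin{proof}[\bf Proof of Lemma \ref{primes}]
Let $\mathcal R$ be the set of primes $r\in(x,2x]$ with $m\mid i_r(p)$. These are the primes of that interval which split completely in $\Q(\zeta_m,p^{1/m})$, a field of degree $m(m-1)$. By \eqref{cheb},
$$\#\mathcal R\asymp\frac x{m^2\log x}\asymp\frac x{\log^2x}.$$
We claim that, uniformly for primes $l\le8x^3$ with $l\ne p$,
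\begin{equation}\label{tail}
\#\{r\in\mathcal R:\ r\ne l,\ i_r(l)>\sqrt m\}\ll(\log x)^{-1/4}\,\#\mathcal R.
\end{equation}

Put $z_1=\sqrt x/\log^4x$ and $z_2=\sqrt x\log^2x$. An integer greater than $\sqrt m$ has either a prime factor greater than $\sqrt m$ or a divisor in $(\sqrt m,m]$. So every $r$ counted in \eqref{tail} falls under one of three cases.

\emph{(a) The index $i_r(l)$ has a divisor $n\in(\sqrt m,z_1]$.} Put $N=\operatorname{lcm}(m,n)$. Then $r$ splits completely in $\Q(\zeta_N,p^{1/m},l^{1/n})$. The elements $p^{N/m}$ and $l^{N/n}$ generate a group $\Z/m\Z\times\Z/n\Z$ in $\Q^\times/\Q^{\times N}$. If a positive rational number is an $N$-th power in $\Q(\zeta_N)$, then its positive real $N$-th root generates a real Galois extension of $\Q$, and so has rational square. As $m$ is odd, the above group thus has a kernel of order at most $2$ in $\Q(\zeta_N)^\times/\Q(\zeta_N)^{\times N}$. By Kummer theory our field has degree at least $\varphi(N)mn/2$.

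The sum of the reciprocals of these bounds is $O(m^{-5/2})$ over the $n>\sqrt m$ prime to $m$, and $O(m^{-3})$ over the multiples of $m$. By \eqref{cheb}, the number of $r$ in this case is
$$\ll\frac x{m^{5/2}\log x}+z_1\sqrt x\log x\ll\Big(\frac1{\sqrt m}+\frac1{\log x}\Big)\#\mathcal R.$$

\emph{(b) The index has a prime factor $s\in(z_1,z_2]$.} Then $r\equiv1\pmod{ms}$. By the Brun--Titchmarsh inequality and Mertens' theorem, the number of such $r$ is
$$\ll\frac x{m\log x}\sum_{z_1<s\le z_2}\frac1s\ll\frac{m\log\log x}{\log x}\,\#\mathcal R.$$

\emph{(c) The index exceeds $z_2$.} Then $r$ divides $l^f-1$ for some $f\le2x/z_2$. The number $l^f-1$ has $O(f)$ prime factors greater than $x$. So there are $O(x/\log^4x)$ such $r$.

This proves \eqref{tail}. If $i_r(l)\le\sqrt m$, then $i_r(l)/m\le(\log x)^{-1/4}$. Hence the average of $W(r,m)$ over $r\in\mathcal R$ is
$$\ll(\log x)^{-1/4}\sum_{l\le8x^3}\frac1l\ll(\log x)^{-1/4}\log\log x,$$
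which is less than $(\log x)^{-1/5}$ for large $x$.
\end{proof}

\subsection{From Class Numbers to Galois Groups}\label{secgroups}
\begin{proof}[\bf Proof of Lemma \ref{groups}]
The conorm $\CL^0_l(K)\to\CL^0_l(L)$ followed by the norm is multiplication by $r$. So it is injective, and it is bijective because the two groups have equal order.

The proof of the main theorem of \cite{dSS} treats each prime separately. It shows that $\G^{ab}_{K,p}$ is a countably infinite product of copies of $\Z_p$, and that for $l\ne p$ the group $\G^{ab}_{K,l}$ is determined by $q$ and $\CL^0_l(K)$. This gives the first isomorphism.

For the third, let $f:V\to U$ be the map of smooth projective curves belonging to $L/K$. Since $l\ne r$, we have $f_*\F_l=\F_l\oplus\mathcal F$ for an \'etale sheaf $\mathcal F$. Over $\overline\F_q$ the cohomology of $\mathcal F$ is concentrated in degree one. There it is dual to the kernel of the norm on the $l$-torsion of the Jacobian of $V$. Frobenius has no non-zero fixed vector in this kernel, because the norm is injective on $\CL^0_l(L)$. By the Hochschild--Serre spectral sequence, $H^i(U,\mathcal F)=0$ for all $i$.

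Let $\pi:U'\to U$ be a connected Galois \'etale cover of $l$-power degree. Then $V'=V\times_UU'$ is connected. The sheaf $\pi_*\F_l$ is an iterated extension of constant sheaves, so $H^1(U,\mathcal F\otimes\pi_*\F_l)=0$. This says that $H^1(U',\F_l)\to H^1(V',\F_l)$ is bijective. Hence, if $\widetilde K$ is the maximal unramified pro-$l$ extension of $K$, then $L\widetilde K$ has no unramified cyclic extension of degree $l$. It is therefore the maximal unramified pro-$l$ extension of $L$. As $L\cap\widetilde K=K$, the two Galois groups are isomorphic.
\end{proof}

\subsection{Dividing a Character}
We return to the notation of Section \ref{secoutline}. The next lemma is the usual construction of a versal torsor; compare \cite{Sa}.

\begin{lem}\label{lift}
Let $\theta\in X(k)$ and $n\ge1$. There are a torsor $V$ under a $k$-torus and $\theta'\in X(k(V))$ with $n\theta'=\theta$ and the following property. Given a field $\Lambda\supset k$ and $\eta\in X(\Lambda)$ with $n\eta=\theta$, there are a field $\Lambda'\supset\Lambda$ with $X(\Lambda)\to X(\Lambda')$ bijective and a $k$-embedding $k(V)\to\Lambda'$ sending $\theta'$ to $\eta$.
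\end{lem}
\begin{proof}
Let $N$ be the order of $\theta$. Put $H=\frac1{nN}\Z/\Z$ and $\Delta=H[n]$. Multiplication by $n$ identifies $H/\Delta$ with $\frac1N\Z/\Z$, so $\theta$ is the class of an $H/\Delta$-torsor $Z$ over $k$. The Cartier dual of $H$ is a quotient of a permutation module, so $H$ embeds in a quasi-trivial torus $P$.

Let $V$ be the variety of $H/\Delta$-equivariant maps $Z\to P/\Delta$. It is a torsor under $P/\Delta$ and maps to $P/H$. Pulling back $P\to P/H$ gives an $H$-torsor over $V$ whose quotient by $\Delta$ is $Z\times V$. Let $\theta'$ be its class at the generic point.

The character $\eta$ is the class of an $H$-torsor $Z'$ over $\Lambda$ with $Z'/\Delta\simeq Z_\Lambda$. By Hilbert's Theorem 90 there is an $H$-equivariant map $Z'\to P_\Lambda$. It defines a point of $V(\Lambda)$ at which our torsor has fibre $Z'$. Local parameters at this point embed $\Lambda(V)$ in an iterated Laurent series field over $\Lambda$, where $\theta'$ becomes $\eta$. Let $\Lambda'$ be the corresponding iterated Puiseux series field. It has the same absolute Galois group as $\Lambda$.
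\end{proof}

\begin{lem}\label{good}
The field $k_1$ is good. If $k$ is good and $V$ is a torsor under a $k$-torus, then $k(V)$ is good.
\end{lem}
\begin{proof}
Countability and regularity are clear. By Kummer theory and unique factorization, a non-zero character of a rational function field over an algebraically closed field is ramified along some irreducible polynomial.

Let $\chi\in X(k_1)\setminus\iota(Y_0)$. Its restriction to $F$ is not in $X(k_0)$, so it is ramified along an irreducible polynomial $f$ over $k_0$. The completion of $F$ along $f$ has the form $\kappa((t))$, and the algebraic closure of $k_0$ in $\kappa$ is finite over $k_0$. An element $\gamma\ne1$ of $\Gamma$ moves infinitely many variables, so there is a variable $z$ with $f\nmid\gamma z-z$. The inertia group of $f$ in $\Gamma$ is thus trivial, and we have the required test.

Now let $\chi\in X(k(V))\setminus\iota(Y_0)$. Suppose first that $\chi\notin X(k)$. Then $\chi$ is non-zero over the rational function field $\overline k(V)$, so it is ramified at a divisorial valuation of $k(V)/k$. The completion is $\kappa((t))$ with $\kappa$ finitely generated over $k$. This is a test, since $k/k_0$ is regular and all of $X(k)$ is unramified in it.

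Suppose next that $\chi\in X(k)$, and take a test $k\to\kappa((t))$ in which $\chi$ is ramified. The maximal unramified extension of $\kappa((t))$ has cohomological dimension one, so $V$ has a point over it. After a finite extension of $\kappa$ we may assume that $V$ has a $\kappa((t))$-point. Choose \'etale coordinates $z_1,\dots,z_d$ centred there, and put $\kappa'=\kappa(u_1,\dots,u_d)$ with new variables $u_i$. For large $N$ the implicit function theorem gives a $\kappa'((t))$-point with $z_i=t^Nu_i$. These coordinates are algebraically independent over $\kappa((t))$. So the point defines an embedding $k(V)\to\kappa'((t))$, which is a test in which $\chi$ is ramified.
\end{proof}

\subsection{Extending a Stage}\label{secstages}
We first describe our supply of witnesses. Let $\kappa$ be a field and let $\tau\in\G_\kappa$ generate a closed subgroup isomorphic to $\Z_l$. Suppose that its $l$-adic cyclotomic character $u$ satisfies $\ord_l(u-1)=m\ge1$. Let $\Omega$ be the fixed field of $\tau$ and put
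\begin{equation}\label{wit}
\Lambda=\bigcup_{l\nmid n}\Omega((t^{1/n})).
\end{equation}
Then $\G_\Lambda=\Z_l(1)\rtimes\Z_l$ has abelianization $\Z/l^m\Z\times\Z_l$. So restriction to inertia makes $\Lambda$ a witness of level $l^m$ over $\kappa((t))$.

If $\kappa$ is regular over $k_0$, then $\G_\kappa\to\G_{k_0}$ is surjective. Taking $l$-components of lifts of powers of $\sigma$, we obtain every level $l^m\ne2$. When $Y_0\ne C$ we also obtain level $2$, from the product of $\sigma$ and complex conjugation. If the algebraic closure of $k_0$ in $\kappa$ is only finite over $k_0$, we still obtain level $l^m$ for each $l$ and all large $m$.

Below, a bar denotes the image in $M/C$.

\begin{lem}\label{step}
Consider a stage. Let $b\in M$ be such that $\bar b$ has order $l^m$ and $Y/C\oplus\langle\bar b\rangle$ is a direct summand of $M/C$. Let $0\le j\le m$, let $\theta\in X(k)$, and let $(\Lambda,\rho)$ be a witness of level $l^m$ over $k$. Assume that
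$$l^{m-j}\theta=\iota(l^mb),\qquad\rho_i(\theta)=0\ \text{ for all }i,\qquad\rho\iota(C)=0,$$
and that $\rho(\theta)$ has order $l^{m-j}$. Then the stage extends to one with group $Y+\langle b\rangle$ and $\iota(l^jb)=\theta$.
\end{lem}
\begin{proof}
The kernels of the $\rho_i$ and of $\rho$ are divisible. So there are $\eta_i\in\ker\rho_i$ with $l^j\eta_i=\theta$, and there is $\eta\in X(\Lambda)$ with $l^j\eta=\theta$ and $\rho(\eta)$ a generator of $\Z/l^m\Z$. Apply Lemma \ref{lift} with $n=l^j$, and use $\eta_i$ and $\eta$ to turn all these witnesses into witnesses over $k(V)$. This field is good by Lemma \ref{good}.

Put $\iota(b)=\theta'$. This is consistent, because $l^m\theta'=\iota(l^mb)$. The old witnesses vanish on $\iota(b)$ and the new one sends it to a generator. Hence together they map $Y/C\oplus\langle\bar b\rangle$ isomorphically onto $\bigoplus_i\Z/l_i^{m_i}\Z\oplus\Z/l^m\Z$.
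\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{stages}]
For the first stage take $k_1$ and $Y_0$. If $Y_0=C$, no witness is needed. Otherwise $F$ is formally real, and a real closure of $F$ is a witness of level $2$. It kills $\iota(C)$ and does not kill $\iota(e)$.

Now take any stage and write $M/C=Y/C\oplus W$.

(1) The group $W$ is a direct sum of cyclic groups. So it suffices to adjoin an element $b$ such that $\bar b$ generates a summand of $W$ of order $l^m$. If $l^m=2$, write $2b=4b'$. Then $b-2b'$ has order $2$ and is not in $2M$, so it generates a summand of $M$, and $Y_0\ne C$. In all cases, then, \eqref{wit} with $\kappa=k$ gives a witness of level $l^m$, and its map $\rho$ vanishes on $X(k)$. Apply Lemma \ref{step} with $j=m$ and $\theta=\iota(l^mb)$.

(2) Choose $y\in Y$ such that $\chi_1=\chi-\iota(y)$ is killed by all the $\rho_i$. Then $\chi_1$ is divisible by $l$ in each $X(\Lambda_i)$. Apply Lemmas \ref{lift} and \ref{good} with $\theta=\chi_1$ and $n=l$, keeping $Y$ unchanged.

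(3) Define $y$ and $\chi_1$ as in (2). As $l\chi=0$, the element $c=-ly$ lies in $C$, and $l\chi_1=\iota(c)$. If $\chi_1\in\iota(Y_0)$ there is nothing to do. Otherwise take a test $k\to\kappa((t))$ in which $\chi_1$ is ramified. The restriction of $\chi_1$ to inertia has order $l$, because $\iota(c)$ is unramified. Choose $a$ so that $l^a$ kills $(Y/C)_l$ and \eqref{wit} provides witnesses of every level $l^m$ with $m>a$.

We need $x\in M$ with $lx=c$ and $0\ne\bar x\in l^aW_l$. Write $c=l^{a+1}z$ and try $x=l^az$. Then $lx=c$ and $\bar x\in l^aW_l$. If $\bar x=0$, we correct $x$ as follows. Since $W_l$ has infinite exponent, there is $u\in M$ such that $\bar u\in W$ has order $l$ and finite height $s\ge a$. Write $lu=l^{s+2}z'$. Then $u-l^{s+1}z'$ is killed by $l$, and its image lies in $l^aW_l$ and has height $s$. Add it to $x$.

The element $\bar x$ has order $l$ and finite height $m-1\ge a$ in $W_l$. Hence $\bar x=l^{m-1}\bar b$, where $\bar b$ generates a direct summand of $W$ of order $l^m$. Lift $\bar b$ to $b\in M$, and put
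$$c'=x-l^{m-1}b\in C,\qquad\theta=\chi_1-\iota(c').$$
Then $l\theta=\iota(l^mb)$ and all $\rho_i(\theta)$ vanish. The witness of level $l^m$ obtained from our test kills $\iota(C)$ and sends $\theta$ to an element of order $l$. Lemma \ref{step} with $j=m-1$ gives a stage in which $\iota(x)=\chi_1$. So $\chi=\iota(x+y)$.

(4) Apply Lemma \ref{good} with $V=\mathbb G_m$, and replace each $\Lambda_i$ by the field of Puiseux series in $t$ over it.
\end{proof}

\section{Proof of Corollaries}
Corollary \ref{finiteS} follows from Theorem \ref{fibre} with $\varepsilon$ smaller than $1/l$ for all $l\in S$. Corollary \ref{explicit} is close to the case $K=\F_q(t)$ of that theorem. We prove it directly, without ERH.

\begin{proof}[\bf Proof of Corollary \ref{explicit}]
For $k\ge1$ put $Q=q^{2^k}$ and choose an odd prime $r\mid Q+1$. Then $q$ has order $2^{k+1}$ modulo $r$. Take $a=0$ if $p=2$, and take $a\in\F_q$ with $\Tr_{\F_q/\F_p}(a)\ne0$ if $p$ is odd. Let $L_k$ be the function field over $\F_q$ of
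$$y^p-y=x^r+a.$$
Its genus is $(p-1)(r-1)/2$, which tends to infinity with $k$.

The Frobenius eigenvalues over $\F_{Q^2}$ are the numbers $-\psi(a)g(\chi,\psi)$. Here $\chi$ runs over the multiplicative characters of order $r$, and $\psi$ runs over the non-trivial characters of $\F_p$ composed with the trace. Since $r$ is odd and divides $Q+1$, Stickelberger's theorem \cite[Theorem 5.16]{LN} shows that each Gauss sum $g(\chi,\psi)$ equals $Q$. For odd $p$ we have $\psi(a)\ne1$.

So the class number over $\F_{Q^2}$ is a power of $n_k$, where $n_k=Q+1$ if $p=2$ and $n_k=(Q^p+1)/(Q+1)$ otherwise. It is a multiple of $h(L_k)$. The number $n_k$ is odd, it has $O_q(2^k)$ prime factors, and each of them is $1$ modulo $2^{k+1}$. Therefore $\sum_{l\mid n_k}1/l=O_q(k2^{-k})$. Let $E$ consist of the prime factors of the $n_k$ with $k\ge k_0$, for a large $k_0$.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{ulm}]
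Let $C'$ be the dual of $B$. For every prime $l$, every $c\in C'_l$ and every $n\ge1$, adjoin to $C'$ a generator $x_{l,c,n}$ with the relation $l^nx_{l,c,n}=c$. Call the resulting countable torsion group $M'$. Since $M'/C'$ is a direct sum of finite cyclic groups, $\bigcap_nnM'=C'$. The generators with $c=0$ show that $M'$ contains every finite abelian group.

By Theorem \ref{range} there is a Hilbertian field $K$ with $X(K)\simeq\Q/\Z\oplus M'$. The annihilator of the torsion of $\G_K^{ab}$ is $\bigcap_nnX(K)\simeq\Q/\Z\oplus C'$, whose dual is $\widehat\Z\times B$.
\end{proof}

\end{document}
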